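\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathbf{B}}
\renewcommand{\S}{\mathbf{S}}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}

\title{\textbf{A short proof of path-by-path uniqueness for a stochastic heat equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Butkovsky and Mytnik showed that the stochastic heat equation
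\[
\frac{\d u}{\d t}=\frac12\frac{\d^2u}{\d z^2}+b(u)+\dot W
\]
on the real line, with space-time white noise $\dot W$ and bounded measurable $b$, is uniquely solvable path by path for all initial conditions at once, and that its solutions form a continuous flow. We give a short proof of these results. It combines an elementary bound on the local time of the stochastic convolution with the Feynman--Kac formula. The proof also shows that the exceptional null set can be chosen independently of $b$.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{SPDE}
\frac{\d u}{\d t}=\frac12\frac{\d^2 u}{\d z^2}+b(u(t,z))+\dot W(t,z),\qquad t>0,\ z\in\R,
\end{equation}
in which $\dot W$ is a space-time white noise and $b\colon\R\to\R$ is only assumed to be bounded and Borel. Without the noise, both existence and uniqueness can fail. With the noise, and on a bounded interval, Gy\"ongy and Pardoux \cite{GP} constructed a unique adapted solution. Their theorem is a counterpart of the results of Zvonkin \cite{Zv} and Veretennikov \cite{Ver} for ordinary SDEs.

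A stronger property is \emph{path-by-path uniqueness}: for almost every realization of the noise, the resulting deterministic equation has only one solution. For Brownian SDEs with bounded drift this is due to Davie \cite{Dav}, and Shaposhnikov \cite{Shap} showed that one null set serves all starting points. Catellier and Gubinelli \cite{CG} treated fractional noise; see \cite{BLM} for recent progress.

For \eqref{SPDE}, path-by-path uniqueness and the existence of a flow were proved by Butkovsky and Mytnik \cite{BM}, and we know of no other proof. Among later works, \cite{ABLM} allows distributional drifts but concerns adapted solutions, while the pathwise theory of \cite{CH} concerns regularizing perturbations that depend on time only.

The proof in \cite{BM} is long. It starts from a delicate moment bound for increments, in $x$ and $z$, of $\int b'(V(t,z)+x)\,dt$, where $V$ is the stochastic convolution. A separate probabilistic argument justifies passing to the limit inside the measurable function $b$. Uniqueness is then obtained by a multiscale iteration of Davie's type in weighted Lipschitz norms, and existence is derived from \cite{GP}.

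We replace these steps by two observations. First, the local time of $V(\cdot,z)$ on a short time interval has a short support. Hence simple Fourier bounds in $L^2$ give better bounds in $L^1$, and these control all bounded drifts at once. Second, the difference of two solutions solves a \emph{linear} heat equation. Its potential is rough, but has a time integral that is H\"older of order $3/5>1/2$. The Feynman--Kac formula then gives uniqueness directly on the whole line and on any time interval, with no iteration. Beyond basic facts about Gaussian integrals, we use only Kolmogorov's criterion and It\^o's formula.

Several ingredients are borrowed. The Fourier approach to local times goes back to Berman \cite{Ber}. It was used to obtain regularization by noise, with a null set independent of the drift, in \cite{CG,GG,HP}. The computation in Section~\ref{S:moment} is a continuous-time form of an argument known for dependent sequences \cite{Rio,DD}. Freezing a perturbation on dyadic intervals is the device of \cite{Dav,CG}, and we use it as in \cite[Section~3]{BM}. Linearizing the difference of two solutions is common for singular SDEs \cite{Le,BLM}. Rewriting an additive functional by means of a heat equation and It\^o's formula is the It\^o--Tanaka trick \cite{FGP}; an analytic counterpart for rough potentials appears in \cite{HL}. The compactness argument of Section~\ref{S:exist} follows \cite[Section~5.1]{BM}. No result of \cite{BM} or \cite{GP} is assumed.

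The precise statements are given in the next section.

\section{Main results}\label{S:MR}

Let $\dot W$ be defined on a complete probability space $(\Omega,\F,\P)$, and let $(\F_t)$ be its completed natural filtration. Put $\jb z:=1+|z|$ and $p_t(z):=(2\pi t)^{-1/2}e^{-z^2/2t}$. We write $P_tg:=p_t*g$, $P_0g:=g$, and
\[
G_sF(t,z):=\int_s^t\int_\R p_{t-r}(z-y)F(r,y)\,dy\,dr,\qquad t\ge s.
\]
We fix a version of
\[
V(t,z):=\int_0^t\int_\R p_{t-r}(z-y)\,W(dr,dy)
\]
which, for every $\omega$, is continuous and satisfies
\begin{equation}\label{growth}
\sup_{t\le T,\,z\in\R}\jb z^{-\eps}|V(t,z)|<\infty\quad\text{for all }T,\eps>0.
\end{equation}
Its existence is recalled in Section~\ref{S:smooth}. By the stochastic Fubini theorem,
\[
V(s,t,z):=V(t,z)-P_{t-s}V(s,\cdot)(z),\qquad 0\le s\le t,
\]
is a version of $\int_s^t\int_\R p_{t-r}(z-y)\,W(dr,dy)$. It is jointly continuous by \eqref{growth}.

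Fix $\omega$. A \emph{solution started from $q$ at time $s$} is any Borel function $u$ on $[s,\infty)\times\R$ such that
\begin{equation}\label{mild}
u(t,z)=P_{t-s}q(z)+G_s[b(u)](t,z)+V(s,t,z),\qquad t\ge s,\ z\in\R.
\end{equation}
Nothing is required of its dependence on $\omega$.

\begin{Definition}
The class $\B$ consists of the bounded Borel functions on $\R$. The class $\B(0+)$ consists of the Borel functions $q$ such that $\jb{\cdot}^{-\eps}q$ is bounded for each $\eps>0$.
\end{Definition}

The following two theorems are Theorems 2.1 and 2.2 of \cite{BM}, except that there the set $\Omega'$ is allowed to depend on $b$.

\begin{Theorem}\label{T:main}
There is a set $\Omega'\subset\Omega$ with $\P(\Omega')=1$ such that the following holds for all $\omega\in\Omega'$, $b\in\B$ and $s\ge0$.
\begin{enumerate}[label={\arabic*$)$}]
\item For each $q\in\B(0+)$, equation \eqref{mild} has exactly one solution $u_{s,q}$, and $u_{s,q}(t,\cdot)\in\B(0+)$ for all $t\ge s$.
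\item If $q_1,q_2\in\B(0+)$ agree almost everywhere, then $u_{s,q_1}(t,z)=u_{s,q_2}(t,z)$ for all $t>s$, $z\in\R$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Sketch of the proof]
The set $\Omega'$ comes from Theorem~\ref{T:smooth} below, and once it is chosen the argument is deterministic. We mollify $b$. Solutions of the mollified equations are precompact, and Lemma~\ref{L:cont} shows that their limits solve \eqref{mild}. The difference of two solutions satisfies a linear equation up to a mollification error, and Lemma~\ref{L:linear} bounds it by that error. Details are in Section~\ref{S:proofs}.
\end{proof}

\begin{Theorem}\label{T:flow}
Let $\omega\in\Omega'$ and $b\in\B$. For $0\le s\le t$ and $q\in\B(0+)$ put $\varphi(s,t,q):=u_{s,q}(t,\cdot)\in\B(0+)$.
\begin{itemize}
\item[a$)$] \textbf{$[$Flow property$]$} If $0\le r\le s\le t$, then $\varphi(r,t,q)=\varphi(s,t,\varphi(r,s,q))$.
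\item[b$)$] \textbf{$[$Continuity$]$} Let $q_n,q\in\B(0+)$. Suppose that $q_n\to q$ almost everywhere and that $\sup_n|q_n(z)|\le M\jb z^\mu$ for some $M,\mu>0$ and all $z$. Then $\varphi(s,t,q_n)(z)\to\varphi(s,t,q)(z)$ for all $t>s$, $z\in\R$.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{T:flow}(a)]
The semigroup property gives
\begin{align*}
V(r,t,\cdot)&=P_{t-s}V(r,s,\cdot)+V(s,t,\cdot),\\
G_rF(t,\cdot)&=P_{t-s}G_rF(s,\cdot)+G_sF(t,\cdot).
\end{align*}
So the restriction of $u_{r,q}$ to $[s,\infty)\times\R$ is a solution started from $u_{r,q}(s,\cdot)\in\B(0+)$ at time $s$. The claim follows from uniqueness.
\end{proof}

Part (b) is proved in Section~\ref{S:cont}. Both theorems rest on a smoothing estimate, which holds uniformly over the following class.

\begin{Definition}
Fix $\omega$, and let $0\le s<T$ and $\mu,M>0$. The class $\S_{s,T}(\mu,M)$ consists of the functions
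\[
u(t,z)=P_{t-s}q(z)+G_sF(t,z)+V(s,t,z),\qquad (t,z)\in(s,T]\times\R,
\]
where $q$ and $F$ are Borel, $|q|\le M\jb\cdot^\mu$ and $|F|\le M$.
\end{Definition}

This class is convex. For any $\mu>0$ and large $M$, it contains all solutions of \eqref{mild} with given $b\in\B$ and $q\in\B(0+)$.

\begin{Theorem}\label{T:smooth}
There is a set $\Omega'\subset\Omega$ with $\P(\Omega')=1$ and the following property. For $\omega\in\Omega'$, $0\le s<T$ and $\mu,M>0$ there is a measurable function $N\colon\R\to[0,\infty]$ such that
\[
\int_\R N(z)^6\jb z^{-2-3\mu}\,dz<\infty
\]
and
\begin{equation}\label{smooth}
\Bigl|\int_{t_1}^{t_2}f'(u(t,z))\,dt\Bigr|\le N(z)\|f\|_\infty(t_2-t_1)^{3/5}
\end{equation}
whenever $N(z)<\infty$, $u\in\S_{s,T}(\mu,M)$, $s\le t_1<t_2\le T$, and $f$ is a bounded $C^1$ function with bounded derivative.
\end{Theorem}

\begin{Remark}
The auxiliary smoothing estimate \cite[Theorem~2.3]{BM} has better exponents and holds at every $z$, but it is proved for one function at a time. We neither use nor reprove it. The uniformity of \eqref{smooth} in $f$ is what removes the dependence of $\Omega'$ on $b$, a question left open in \cite[Remark~2.4]{BM}.
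\end{Remark}

Theorem~\ref{T:smooth} is proved in Section~\ref{S:smooth}, using a moment bound established in Section~\ref{S:moment}. Section~\ref{S:prep} contains two deterministic lemmas, from which Theorems~\ref{T:main} and~\ref{T:flow}(b) are deduced in Section~\ref{S:proofs}.

\smallskip
\textbf{Convention on constants.} The letter $C$ stands for finite constants that need not be the same at each occurrence. They may depend on $T,\mu,M$, and also on $\omega$ once $\omega$ has been fixed. Decimal exponents are exact; we have not tried to optimize them.

\section{Proof of Theorem~\ref{T:smooth}}\label{S:smooth}

We use Kolmogorov's criterion in its usual form \cite[Theorem~I.2.1]{RY}.

\begin{Lemma}[Kolmogorov]\label{L:Kol}
Let $\eta$ be a random field on a rectangle $D\subset\R^d$ with values in a separable Banach space. Suppose that $\E\|\eta_x-\eta_y\|^m\le C_0|x-y|^{am}$ for $x,y\in D$, where $m\ge1$, and let $0<a'<a-d/m$. Then $\eta$ has a modification whose $a'$-H\"older seminorm has $m$-th moment at most $C_1C_0$. Here $C_1$ depends only on $a,a',m,d$ and the size of $D$.
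\end{Lemma}

The Gaussian field $V$ vanishes at $t=0$ and satisfies the classical bound
\begin{equation}\label{incr}
\E|V(t,z)-V(t',z')|^2\le C(|t-t'|^{1/2}+|z-z'|),
\end{equation}
a consequence of the It\^o isometry and Plancherel's identity. By Lemma~\ref{L:Kol}, it has a continuous version such that $\E\sup_{[0,T]\times[n,n+1]}|V|^m$ is bounded in $n\in\mathbb Z$, for every $m$ and $T$. Thus $\sum_n\jb n^{-2}\sup_{[0,T]\times[n,n+1]}|V|^m<\infty$ almost surely, which gives \eqref{growth} outside a null set. On that set we put $V:=0$.

For a time interval $I$ define
\[
\Phi_I(\xi,z):=\int_Ie^{i\xi V(t,z)}\,dt,\qquad \xi,z\in\R.
\]

\begin{Proposition}\label{P:moment}
For $m\in\N$ and $T>0$ there is $C=C(m,T)$ such that
\[
\E|\Phi_I(\xi,z)|^{2m}\le C\bigl(|I|\jb\xi^{-4}\bigr)^m,\qquad I\subset[0,T],\ \xi,z\in\R.
\]
\end{Proposition}

The proof is in Section~\ref{S:moment}. All the facts we need about the heat kernel follow from the elementary inequality
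\begin{equation}\label{kernel}
|\d_\tau^k\d_x^jp_\tau(x)|\le C\tau^{-k-j/2}p_{2\tau}(x),\qquad j,k\in\{0,1\}.
\end{equation}

\begin{Lemma}\label{L:heat}
Let $\mu\ge0$, $|g|\le\jb\cdot^\mu$ and $|F|\le1$. For $0\le s<t\le t'\le T$ and $z,z'\in\R$,
\begin{align}
|P_{t'-s}g(z)-P_{t-s}g(z)|&\le C\jb z^\mu\Bigl(\frac{t'-t}{t-s}\Bigr)^{0.9},\label{heat1}\\
|G_sF(t',z')-G_sF(t,z)|&\le C\bigl((t'-t)^{0.9}+|z'-z|\bigr).\label{heat2}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{kernel}, $|\d_\tau P_\tau g(z)|\le C\tau^{-1}\jb z^\mu$ for $\tau\le T$. Integrating and using $\log(1+x)\le Cx^{0.9}$ gives \eqref{heat1}. The case $\mu=0$ of \eqref{heat1} yields
\[
|G_sF(t',z)-G_sF(t,z)|\le t'-t+C\int_s^t\Bigl(\frac{t'-t}{t-r}\Bigr)^{0.9}dr\le C(t'-t)^{0.9}.
\]
Finally, $|\d_zG_sF|\le C\int_0^T\tau^{-1/2}d\tau$ by \eqref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:smooth}]
It suffices to consider $T\in\N$.

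\emph{Step 1: the set $\Omega'$.} Consider the Hilbert norm $\|\Phi\|_*^2:=\int_\R|\Phi(\xi)|^2\jb\xi^{2.9}\,d\xi$. By Minkowski's inequality and Proposition~\ref{P:moment},
\begin{equation}\label{hilbert}
\bigl(\E\|\Phi_I(\cdot,z)\|_*^{2m}\bigr)^{1/m}\le C|I|\int_\R\jb\xi^{-1.1}\,d\xi\le C|I|.
\end{equation}
Let $\kappa_T(z)\in[0,\infty]$ be the least $\kappa$ such that, for all intervals $I\subset[0,T]$,
\begin{equation}\label{kappa}
\|\Phi_I(\cdot,z)\|_*\le\kappa|I|^{0.48},\qquad \sup_{t,t'\in I}|V(t,z)-V(t',z)|\le\kappa|I|^{0.24}.
\end{equation}
By Fatou's lemma and continuity, it is enough to test intervals with rational endpoints. In particular, $\kappa_T$ is measurable in $(z,\omega)$. Apply Lemma~\ref{L:Kol}, with a large $m$, to $t\mapsto\Phi_{[0,t]}(\cdot,z)$ and to $t\mapsto V(t,z)$. In view of \eqref{hilbert} and \eqref{incr}, we get $\sup_z\E\kappa_T(z)^9<\infty$. By Fubini's theorem, the event
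\[
\Omega':=\Bigl\{\int_\R\kappa_T(z)^9\jb z^{-2}\,dz<\infty\ \text{ for all }T\in\N\Bigr\}
\]
has probability one.

Fix $\omega\in\Omega'$ and $z$ with $\kappa:=\kappa_T(z)<\infty$. Write $X_t:=V(t,z)$, and assume without loss of generality that $\|f\|_\infty\le1$.

\emph{Step 2: constant shifts.} The function $\Phi_I(\cdot,z)$ is the Fourier transform of the occupation measure of $X$ over $I$. By \eqref{kappa}, this measure has a density $\ell\in H^1(\R)$, which vanishes outside an interval of length at most $\kappa|I|^{0.24}$. Plancherel's identity and the bound $|e^{i\xi x}-e^{i\xi y}|\le2|\xi|^{0.45}|x-y|^{0.45}$ give
\[
\|\ell'\|_{L^2}\le\kappa|I|^{0.48},\qquad
\|\ell'(\cdot-x)-\ell'(\cdot-y)\|_{L^2}\le2\kappa|I|^{0.48}|x-y|^{0.45}.
\]
Each of these two functions vanishes outside a set of measure at most $2\kappa|I|^{0.24}$. By the Cauchy--Schwarz inequality, their $L^1$ norms obey the same bounds with the extra factor $(2\kappa)^{1/2}|I|^{0.12}$. Integration by parts shows that
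\[
\Lambda_I(x):=\int_If'(X_t+x)\,dt=-\int_\R f(v)\ell'(v-x)\,dv.
\]
Therefore, for all $x,y\in\R$,
\begin{equation}\label{Lambda}
|\Lambda_I(x)|\le C\kappa^{3/2}|I|^{0.6},\qquad
|\Lambda_I(x)-\Lambda_I(y)|\le C\kappa^{3/2}|I|^{0.6}|x-y|^{0.45}.
\end{equation}

\emph{Step 3: time-dependent shifts.} Let $u\in\S_{s,T}(\mu,M)$. Then $u(t,z)=X_t+\psi(t)$, where
\[
\psi(t):=P_{t-s}\bigl(q-V(s,\cdot)\bigr)(z)+G_sF(t,z).
\]
By \eqref{growth} and Lemma~\ref{L:heat},
\begin{equation}\label{psi}
|\psi(t')-\psi(t)|\le C\jb z^\mu\Bigl(\frac{t'-t}{t-s}\Bigr)^{0.9},\qquad s<t<t'\le T.
\end{equation}
For $n\ge0$ put $\delta:=2^{-n}(t_2-t_1)$, $r_k:=t_1+k\delta$, $I_k:=[r_{k-1},r_k]$ and
\[
S_n:=\sum_{k=1}^{2^n}\Lambda_{I_k}(\psi(r_k)).
\]
By dominated convergence, $S_n\to\int_{t_1}^{t_2}f'(u(t,z))\,dt$. By \eqref{Lambda}, $|S_0|\le C\kappa^{3/2}(t_2-t_1)^{0.6}$. For $n\ge1$,
\[
S_n-S_{n-1}=\sum_{k\text{ odd}}\bigl(\Lambda_{I_k}(\psi(r_k))-\Lambda_{I_k}(\psi(r_{k+1}))\bigr).
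\]
Since $r_k-s\ge k\delta$, \eqref{psi} gives $|\psi(r_{k+1})-\psi(r_k)|\le C\jb z^\mu k^{-0.9}$. Hence, by \eqref{Lambda},
\[
|S_n-S_{n-1}|\le C\kappa^{3/2}\jb z^{\mu/2}\delta^{0.6}\sum_{k=1}^{2^n}k^{-0.405}
\le C\kappa^{3/2}\jb z^{\mu/2}(t_2-t_1)^{0.6}\,2^{-0.005n}.
\]
Summing over $n$ proves \eqref{smooth} with $N(z):=C\kappa_T(z)^{3/2}\jb z^{\mu/2}$. The integrability of $N$ is the condition that defines $\Omega'$.
\end{proof}

\section{Preparation for the proof of Theorem~\ref{T:main}}\label{S:prep}

From here until the end of Section~\ref{S:proofs}, an element $\omega$ of the set $\Omega'$ from Theorem~\ref{T:smooth} is fixed.

\subsection{Passing to the limit in the drift}

\begin{Lemma}\label{L:cont}
Let $u_n\in\S_{s,T}(\mu,M)$ converge pointwise to a function $u$. Let $b_n\in\B$ be uniformly bounded and converge almost everywhere to $b\in\B$. Then $G_s|b_n(u_n)-b(u)|\to0$ pointwise on $(s,T]\times\R$.
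\end{Lemma}

\begin{proof}
Fix $z$ with $N(z)<\infty$, and put $L:=T^{3/5}N(z)$. Let $g\ge0$ be continuous with compact support. Applying \eqref{smooth} to $f(x):=\int_{-\infty}^xg$, we get
\[
\int_s^Tg(u_n(t,z))\,dt\le L\int_\R g(x)\,dx.
\]
Letting $n\to\infty$ gives the same bound for $u$. These are inequalities between Radon measures, so they hold for all Borel $g\ge0$.

The functions $u_n(\cdot,z)$ and $u(\cdot,z)$ take values in a common compact interval $J$. For any continuous $\tilde b$ we thus have, omitting the argument $(t,z)$,
\[
\int_s^T|b_n(u_n)-b(u)|\,dt\le L\|b_n-\tilde b\|_{L^1(J)}+\int_s^T|\tilde b(u_n)-\tilde b(u)|\,dt+L\|\tilde b-b\|_{L^1(J)}.
\]
The right-hand side tends to $2L\|\tilde b-b\|_{L^1(J)}$, which can be made arbitrarily small. So the left-hand side tends to zero for almost every $z$. Consequently, the uniformly bounded functions $|b_n(u_n)-b(u)|$ tend to zero in measure on bounded subsets of $(s,T]\times\R$. This suffices, because at each point $G_s$ is integration against a finite absolutely continuous measure.
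\end{proof}

\subsection{A linear equation with a rough potential}

The point of the next lemma is that its constant does not involve $\|c\|_\infty$.

\begin{Lemma}\label{L:linear}
Let $0\le s<T$, and let $N\colon\R\to[0,\infty]$ satisfy $\int_\R N(y)^6\jb y^{-3}dy<\infty$. Let $c,F,w$ be bounded Borel functions on $(s,T]\times\R$ such that $w=G_s[cw+F]$ and, for almost every $y$,
\begin{equation}\label{potential}
\Bigl|\int_{t_1}^{t_2}c(r,y)\,dr\Bigr|\le N(y)(t_2-t_1)^{3/5},\qquad s\le t_1<t_2\le T.
\end{equation}
Then for all $(t,z)\in(s,T]\times\R$,
\[
w(t,z)^2\le C\,G_s[F^2](t,z),
\]
where $C$ depends only on $N$, $T$ and $z$.
\end{Lemma}

\begin{proof}
\emph{Step 1.} We show that $Y:=G_sc$ satisfies
\begin{equation}\label{Y}
|Y(t,z)|+|\d_zY(t,z)|\le C\jb z^{1/2},\qquad (t,z)\in[s,T]\times\R,
\end{equation}
with $C=C(N,T)$. For $\tau\le T$ we have $p_{2\tau}(z-y)\le C\tau^{-1/2}\jb z^3\jb y^{-3}$. So, by Jensen's inequality,
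\begin{equation}\label{PN}
P_{2\tau}N(z)\le\bigl(P_{2\tau}[N^6](z)\bigr)^{1/6}\le C\tau^{-1/12}\jb z^{1/2}.
\end{equation}
Let $j\in\{0,1\}$ and $y\ne z$. Put $k(\tau):=\d_z^jp_\tau(z-y)$ and $a(\tau):=\int_{t-\tau}^tc(r,y)\,dr$. Then
\[
\int_0^{t-s}k(\tau)c(t-\tau,y)\,d\tau=k(t-s)a(t-s)-\int_0^{t-s}k'(\tau)a(\tau)\,d\tau.
\]
Integrate this over $y$, and use \eqref{kernel}, \eqref{potential} and \eqref{PN}. With $\rho:=\frac35-\frac j2-\frac1{12}>0$, we obtain
\[
|\d_z^jY(t,z)|\le C\jb z^{1/2}\Bigl((t-s)^\rho+\int_0^{t-s}\tau^{\rho-1}\,d\tau\Bigr).
\]
This proves \eqref{Y}.

\emph{Step 2.} Fix $(t,z)$. On an auxiliary probability space, with expectation $\E^\beta$, take a Brownian motion $\beta$ started at $z$. Put $Z_r:=(t-r,\beta_r)$ for $0\le r\le t-s$. For every bounded Borel $g$, the function $U:=G_sg$ satisfies
\begin{equation}\label{ito}
U(Z_r)=U(t,z)-\int_0^rg(Z_\tau)\,d\tau+\int_0^r\d_zU(Z_\tau)\,d\beta_\tau.
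\end{equation}
If $g$ is smooth with compact support, this is It\^o's formula, since $\d_tU=\frac12\d_z^2U+g$. In general, take uniformly bounded $g_n$ of this kind with $g_n\to g$ almost everywhere. By \eqref{kernel} and dominated convergence, $G_sg_n\to U$ and $\d_zG_sg_n\to\d_zU$ pointwise and boundedly. Also $\E^\beta\int_0^{t-s}|g_n-g|(Z_\tau)\,d\tau=G_s|g_n-g|(t,z)\to0$. So \eqref{ito} passes to the limit.

Let $A_r:=\int_0^rc(Z_\tau)\,d\tau$. By \eqref{ito} with $g=cw+F$ and the product rule,
\[
d\bigl(e^{A_r}w(Z_r)\bigr)=-e^{A_r}F(Z_r)\,dr+e^{A_r}\d_zw(Z_r)\,d\beta_r.
\]
The integrands are bounded, and $w=G_s[cw+F]$ vanishes at time $s$. Taking expectations gives the Feynman--Kac formula
\[
w(t,z)=\E^\beta\int_0^{t-s}e^{A_r}F(Z_r)\,dr.
\]
Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{FK}
w(t,z)^2\le T\,\Bigl(\sup_{r\le t-s}\E^\beta e^{2A_r}\Bigr)\,G_s[F^2](t,z).
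\end{equation}

\emph{Step 3.} By \eqref{ito} with $g=c$,
\[
A_r=Y(t,z)-Y(Z_r)+Q_r,\qquad Q_r:=\int_0^r\d_zY(Z_\tau)\,d\beta_\tau.
\]
Let $\beta^*:=\sup_{\tau\le T}\jb{\beta_\tau}$, and let $[Q]$ be the quadratic variation of $Q$. By \eqref{Y}, $|Y(t,z)|+|Y(Z_r)|+[Q]_r\le C\beta^*$. Therefore $e^{2A_r}\le e^{2Q_r-4[Q]_r}e^{C\beta^*}$ and
\[
\bigl(\E^\beta e^{2A_r}\bigr)^2\le\E^\beta e^{4Q_r-8[Q]_r}\;\E^\beta e^{2C\beta^*}.
\]
The first factor is at most $1$, being the mean of an exponential supermartingale. The second is finite and depends only on $N$, $T$ and $z$. Together with \eqref{FK}, this proves the lemma.
\end{proof}

\section{Proofs of Theorem~\ref{T:main} and Theorem~\ref{T:flow}(b)}\label{S:proofs}

Fix $b\in\B$ and $s\ge0$. The mollifications $b^{(n)}:=P_{1/n}b$ are smooth and have bounded derivatives. They satisfy $\|b^{(n)}\|_\infty\le\|b\|_\infty$ and converge to $b$ almost everywhere.

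\subsection{Existence part of Theorem~\ref{T:main}}\label{S:exist}

\begin{Lemma}\label{L:compact}
Let $b_n\in\B$ and let $q_n$ be Borel, with $|b_n|\le M$ and $|q_n|\le M\jb\cdot^\mu$. Suppose that $b_n\to b$ and $q_n\to q\in\B(0+)$ almost everywhere. Let $u_n$ solve \eqref{mild} with $b_n,q_n$ in place of $b,q$. Then a subsequence of $(u_n)$ converges pointwise on $(s,\infty)\times\R$ to a solution of \eqref{mild}.
\end{Lemma}

\begin{proof}
The functions $v_n:=G_s[b_n(u_n)]$ satisfy $|v_n(t,z)|\le M(t-s)$ and are locally equicontinuous by \eqref{heat2}. By the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to some $v$. Put
\[
u(t,z):=P_{t-s}q(z)+v(t,z)+V(s,t,z).
\]
By dominated convergence, $P_{t-s}q_n\to P_{t-s}q$ pointwise for $t>s$. So $u_n\to u$ on $(s,\infty)\times\R$ along the subsequence. Since $u_n\in\S_{s,T}(\mu,M)$ for every $T>s$, Lemma~\ref{L:cont} gives $v=G_s[b(u)]$.
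\end{proof}

\begin{proof}[Proof of existence]
Let $q\in\B(0+)$. As $b^{(n)}$ is bounded and Lipschitz, Picard iteration solves the equation
\[
v=G_s\bigl[b^{(n)}\bigl(P_{\cdot-s}q+v+V(s,\cdot,\cdot)\bigr)\bigr]
\]
uniquely among bounded Borel functions on $[s,T]\times\R$, for each $T>s$. Thus \eqref{mild} is solvable with drift $b^{(n)}$. Lemma~\ref{L:compact} now provides a solution $u$ with drift $b$. For $t\ge s$, each of the three terms on the right of \eqref{mild} belongs to $\B(0+)$ as a function of $z$; for the last one we use \eqref{growth}. Hence $u(t,\cdot)\in\B(0+)$.
\end{proof}

\subsection{Uniqueness part of Theorem~\ref{T:main}}

\begin{proof}[Proof of uniqueness and of assertion $2)$]
Let $u_1,u_2$ be solutions started at time $s$ from $q_1,q_2\in\B(0+)$, where $q_1=q_2$ almost everywhere. Fix $T>s$. For some $M$, both solutions belong to $\S_{s,T}(1/3,M)$, and so do their convex combinations. Let $N$ be given by Theorem~\ref{T:smooth} for this class, so that $\int N^6\jb y^{-3}dy<\infty$.

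For $t>s$ we have $P_{t-s}q_1=P_{t-s}q_2$. Thus $w:=u_1-u_2$ is bounded on $(s,T]\times\R$, and
\[
w=G_s[b(u_1)-b(u_2)]=G_s[c_nw+F_n],
\]
where
\begin{align*}
c_n&:=\int_0^1(b^{(n)})'\bigl(\lambda u_1+(1-\lambda)u_2\bigr)\,d\lambda,\\
F_n&:=(b-b^{(n)})(u_1)-(b-b^{(n)})(u_2).
\end{align*}
Each $c_n$ is bounded. By \eqref{smooth} with $f=b^{(n)}$, it satisfies \eqref{potential} with $\|b\|_\infty N$ in place of $N$. Since $|F_n|\le4\|b\|_\infty$, Lemma~\ref{L:linear} gives
\[
w(t,z)^2\le C\,G_s[F_n^2](t,z)\le4C\|b\|_\infty\,G_s|F_n|(t,z),
\]
with $C$ independent of $n$. The right-hand side tends to zero by Lemma~\ref{L:cont}, applied to the constant sequences $u_1$ and $u_2$. So $u_1=u_2$ on $(s,T]\times\R$. As $T$ is arbitrary, this proves both uniqueness and assertion 2).
\end{proof}

\subsection{Proof of Theorem~\ref{T:flow}(b)}\label{S:cont}

Apply Lemma~\ref{L:compact} with $b_n=b$. It shows that every subsequence of $(u_{s,q_n})$ has a further subsequence converging pointwise, for $t>s$, to a solution started from $q$. By uniqueness, this solution is $u_{s,q}$. Hence the whole sequence converges to $u_{s,q}$. \qed

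\section{Proof of Proposition~\ref{P:moment} (Moment bound)}\label{S:moment}

For $r<t$ we have $V(t,z)=P_{t-r}V(r,\cdot)(z)+V(r,t,z)$. The first term is $\F_r$-measurable. The second is independent of $\F_r$ and is a centered Gaussian variable with variance $\int_0^{t-r}p_{2\tau}(0)\,d\tau=\sqrt{(t-r)/\pi}$. Consequently,
\[
\bigl|\E[e^{i\xi V(t,z)}\mid\F_r]\bigr|=\exp\Bigl(-\tfrac12\xi^2\sqrt{(t-r)/\pi}\Bigr).
\]
Let $I=[t_1,t_2]$, let $g_t$ be either the real or the imaginary part of $e^{i\xi V(t,z)}$, and put $J_t:=\int_{t_1}^tg_r\,dr$. For $t_1\le r\le t\le t_2$ we get
\[
\bigl|\E[J_t-J_r\mid\F_r]\bigr|\le a:=\int_0^T\exp\Bigl(-\tfrac12\xi^2\sqrt{\tau/\pi}\Bigr)d\tau\le C\jb\xi^{-4}.
\]
In Taylor's formula $x^{2m}=2m(2m-1)\int_0^xy^{2m-2}(x-y)\,dy$, take $x=J_t$ and substitute $y=J_r$. This gives
\[
J_t^{2m}=2m(2m-1)\int_{t_1}^tJ_r^{2m-2}g_r\,(J_t-J_r)\,dr.
\]
Take expectations, conditioning on $\F_r$ inside the integral. Since $|g_r|\le1$,
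\[
\E J_t^{2m}\le2m(2m-1)\,a\int_{t_1}^t\E J_r^{2m-2}\,dr.
\]
By induction on $m$, $\E J_t^{2m}\le\frac{(2m)!}{m!}\,a^m(t-t_1)^m$. Taking $t=t_2$ for both choices of $g$ proves the proposition. \qed

\end{document}
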